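# A short proof of global existence for incompressible viscoelastic heat-conducting flows with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xin and Yuan constructed global small-energy weak solutions for incompressible viscoelastic heat-conducting flows in two and three dimensions. We give a short proof of their full theorem, under weaker hypotheses. Two applications of Duhamel's formula first give a Lipschitz bound on the velocity. The time-weighted energy estimates then follow one after another, with no further bootstrap.

## 1. Introduction

Let $n\in\{2,3\}$ and $\mu,c,\kappa,C_v,\tilde\theta>0$. On $\mathbb R^n\times(0,\infty)$ consider

$$
\begin{aligned}
&u_t+\operatorname{div}(u\otimes u)=\operatorname{div}\mathbb T,\qquad \operatorname{div}u=0,\qquad F_t+u\cdot\nabla F=\nabla u\,F,\\
&\mathcal E_t+\operatorname{div}(\mathcal Eu)=\operatorname{div}(\mathbb Tu)+\kappa\Delta\theta,
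\end{aligned}\tag{1.1}
$$

where

$$
\mathbb T=-\pi I+2\mu\mathbb D+c^2FF^\top,\quad \mathbb D=\tfrac12(\nabla u+\nabla u^\top),\quad \mathcal E=\tfrac12|u|^2+C_v\theta+\tfrac{c^2}2|F|^2 .
$$

Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}V)_i=\partial_jV_{ij}$. We always assume that $\operatorname{div}u_0=0$ and that $F_0$ satisfies

$$
\det F=1,\qquad \operatorname{div}F^\top=0,\qquad \partial_l(F_{lk}F_{ij}-F_{lj}F_{ik})=0. \tag{1.2}
$$

The last condition is the distributional form of $F_{lk}\partial_lF_{ij}=F_{lj}\partial_lF_{ik}$.

A *weak solution* satisfies (1.1), including the initial conditions, against test functions in $C_c^\infty(\mathbb R^n\times[0,\infty))$. The equation for $F$ is then written as

$$
\partial_tF_{ij}=\partial_k(u_iF_{kj}-u_kF_{ij}). \tag{1.3}
$$

Write $\|\cdot\|_m$ for the $L^m$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\mathbb P$ for the Leray projection. Put

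$$
E=F-I,\quad \vartheta=\theta-\tilde\theta,\quad \dot f=D_tf=f_t+u\cdot\nabla f,\quad a=\mathbb P\dot u,\quad \sigma(t)=\min\{1,t\}.
$$

With $\mathcal N_k(f,g)=\sup_t\sigma^k\|f\|^2+\int_0^\infty\sigma^k\|g\|^2dt$, define

$$
\begin{aligned}
A_1&=\mathcal N_0((u,E),\nabla u)+\mathcal N_1(\nabla u,a)+\mathcal N_n(a,\nabla a),\\
A_2&=\mathcal N_0(|u|^2,|u||\nabla u|),\\
A_3&=\mathcal N_{1-s}(\nabla u,a)+\mathcal N_{2-s}(a,\nabla a),\\
A_4&=\mathcal N_0(\vartheta,\nabla\vartheta)+\mathcal N_2(\nabla\vartheta,\dot\vartheta)+\mathcal N_4(\dot\vartheta,\nabla\dot\vartheta),\\
B&=\sup_t\|E\|_{\dot B^{n/p}_{p,1}}^2 .
\end{aligned}
$$

These dominate the functionals $A_i(T)$ and $B(T)$ of [WXY] for every $T$. Finally, let

$$
|f|_{\tau,\beta}=\|f\|_{L^\infty(\mathbb R^n\times[\tau,\infty))}+\sup_{\substack{(x,t)\ne(x',t')\\ t,t'\ge\tau}}\frac{|f(x,t)-f(x',t')|}{|x-x'|^\beta+|t-t'|^{\beta/(n+2\beta)}} .
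$$

Here $\tau>0$, and $\beta\in(0,1)$ if $n=2$, while $\beta\in(0,\frac12]$ if $n=3$.

**Theorem A** (Wang–Xin–Yuan [WXY, Theorem 1.1]). *Let $q>4$ and $N>0$. Let $s\in(0,1)$, $p\in(2,\infty)$ if $n=2$, and $s\in(\frac8{15},1)$, $p\in(3,6]$ if $n=3$. There are $d,C,M,\alpha>0$ with the following property. If $\|u_0\|_{H^s}+\|u_0\|_q\le N$ and*

$$
\varepsilon_0:=\|E_0\|_{\dot B^{n/p}_{p,1}}^2+\|E_0\|^2+\|u_0\|^2+\|\vartheta_0\|^2\le d,
$$

*then (1.1) has a global weak solution with $u(t),\vartheta(t)\in H^1$ for all $t>0$,*

$$
A_1+A_2+A_4+B\le C\varepsilon_0^\alpha,\qquad A_3\le M,\qquad |u|_{\tau,\beta}+|\vartheta|_{\tau,\beta}\le C(\tau,\beta)\varepsilon_0^\alpha,
$$

*and*

$$
\lim_{t\to\infty}\big(\|(u,\vartheta)(t)\|_{p_1}+\|E(t)\|_{p_2}\big)=0\qquad(2<p_1\le\infty,\ 2<p_2<\infty). \tag{1.4}
$$

### Earlier work

For the isothermal system, small global classical solutions are due to Lin–Liu–Zhang [LLZ1], Lei–Zhou [LZ], Chen–Zhang [CZ] and Lei–Liu–Zhou [LLZ2]. Qian [Q] and Zhang–Fang [ZF] treated critical spaces. Their results need $L^2$-based Besov conditions that the hypotheses of Theorem A do not imply. Hu–Lin [HL] treated two-dimensional weak solutions without Besov regularity of $E_0$. We do not reprove that result.

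To my knowledge, the only proof of Theorem A is the one in [WXY]. A related paper [WXYY] treats classical isothermal solutions, also with $s>8/15$ and $p\le6$ in three dimensions.

The proof in [WXY] follows Hoff [H1, H2] and Hu–Lin. It closes a coupled system of nonlinear energy inequalities without using a Lipschitz bound on $u$ in them. It needs two effective fluxes, the div–curl lemma with Hardy–BMO duality, interpolation of a solution operator, paradifferential commutator estimates, an entropy argument, and a strong convergence lemma from [HL].

### What is new

For $n<p<\infty$ put

$$
Y=L^2\cap L^4,\qquad Z=L^2\cap\dot B^{n/p}_{p,1},\qquad \gamma=\frac12+\frac n{2\min\{p,4\}}<1 .
$$

**Theorem B.** *Let $n<p<\infty$. There are $\delta_0,C>0$, depending only on $n$, $p$ and the physical constants, with the following property. Suppose that*

$$
\delta:=\|u_0\|_Y+\|E_0\|_Z\le\delta_0,\qquad \delta_1:=\delta+\|\vartheta_0\|<\infty .
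$$

*Then (1.1) has a global weak solution that satisfies (1.4), has $u(t),\vartheta(t)\in H^1$ for all $t>0$, and obeys*

$$
\|u(t)\|_Y+\|E(t)\|_Z+\sigma(t)^\gamma\|\nabla u(t)\|_Z\le C\delta, \tag{1.5}
$$

$$
A_1+A_2+B\le C\delta^2,\qquad A_4\le C\delta_1^2,\qquad |u|_{\tau,\beta}+|\vartheta|_{\tau,\beta}\le C(\tau,\beta)\delta_1 .
$$

*If also $u_0\in H^s$ for some $s\in(0,1)$, then $A_3\le C_s(\delta^2+\|u_0\|_{H^s}^2)$.*

Theorem A follows. Indeed, Hölder's inequality gives $\|u_0\|_4\le\|u_0\|^{2\alpha}\|u_0\|_q^{1-2\alpha}$ with $\alpha=\frac{q-4}{4(q-2)}$. Hence $\delta_1\le C(N)\varepsilon_0^\alpha$ when $\varepsilon_0\le1$.

Theorem B removes the restrictions $s>8/15$ and $p\le 6$, and the smallness of $\vartheta_0$. It uses $H^s$ only to bound $A_3$.

The main simplification is to prove (1.5) first, from the basic energy identity and Duhamel's formula (Section 3). The remaining estimates then come from linear differential inequalities (Section 4), and the tools listed above are not needed. We also prove that $F_0$ has smooth approximations satisfying the nonlinear constraints (Lemma 2). This fact is used without proof in [WXY].

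Several ideas are borrowed:

- The effective velocity is Haspot's [Ha] version of Hoff's effective flux. Feng–Zhu–Zi [FZZ] used it for viscoelastic flows. Defining it with $(1-\Delta)^{-1}$ follows Danchin–Fanelli–Paicu [DFP].
- The curl-free variable $F^{-1}-I$ appears in [CZ], and the damping of $E$ in [LLZ2, HL].
- The weighted norm in (1.5) is of Kato's type [K].
- The multipliers in Section 4 are Hoff's. The kinetic energy identity is also used for the initial layer of the temperature in [WXY].

## 2. Preliminaries

Measure length in units of $\mu/c$, time in units of $\mu/c^2$, and temperature in units of $c^2/C_v$. This makes $\mu=c=C_v=1$ and leaves $\kappa>0$ arbitrary. It changes the quantities in Theorem B, and $\tau$, only by bounded factors.

Put $U=\nabla u$ and $S=FF^\top-I=E+E^\top+EE^\top$. For smooth solutions, (1.1) is equivalent to

$$
\dot u-\Delta u+\nabla\pi=\operatorname{div}S,\qquad \operatorname{div}u=0,\qquad \dot F=UF, \tag{2.1}
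$$

$$
\dot\vartheta-\kappa\Delta\vartheta=g:=2|\mathbb D|^2 . \tag{2.2}
$$

The pressure is $\pi=\Delta^{-1}\operatorname{div}\operatorname{div}(S-u\otimes u)$. The temperature does not enter (2.1).

Treating gradients of scalars as row vectors, we have

$$
D_t\nabla f=\nabla\dot f-\nabla f\,U,\qquad D_t\operatorname{div}V=\operatorname{div}(\dot V-VU^\top),\qquad \dot S=2\mathbb D+US+SU^\top. \tag{2.3}
$$

Since $\operatorname{div}u=0$, also $\frac d{dt}\int f=\int\dot f$.

### Function spaces

Let $\rho_\eta$ be a standard mollifier. We use the following textbook facts [BCD, Chapter 2; BL, Chapter 6].

**(Z1)** $H^2\subset Z\subset L^2\cap L^\infty$, and $Z$ is a Banach algebra. The Riesz transforms are bounded on $Z$ and on $L^m$ for $1<m<\infty$.

**(Z2)** If $X$ is a volume-preserving diffeomorphism with Lipschitz constant at most $L\ge1$, then $\|f\circ X\|_Z\lesssim L\|f\|_Z$.

**(Z3)** If $f\in Z$, then $\rho_\eta*f\to f$ in $Z$ and $\|f-\rho_\eta*f\|_p\lesssim\eta^{n/p}\|f\|_Z$. In particular, $Z$ embeds compactly in $L^2_{\rm loc}$.

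**(Z4)** $\|\nabla e^{t\Delta}f\|_Z\lesssim\sigma(t)^{-\gamma}\|f\|_Y$.

Facts (Z2) and (Z3) follow from the corresponding statements in $L^p$ and $W^{1,p}$, because $Z=L^2\cap(L^p,W^{1,p})_{n/p,1}$. For (Z4), let $r=\min\{p,4\}$. Bernstein's inequality bounds the Besov norm by

$$
C\sum_{j\in\mathbb Z}2^{j(1+n/r)}e^{-c_0t4^j}\|f\|_r\lesssim t^{-\gamma}\|f\|_Y,
$$

and the $L^2$ norm is at most $t^{-1/2}\|f\|$.

Write $[f]_\beta$ for the spatial Hölder seminorm. Averaging over a ball of radius $\ell$ gives

$$
\|f\|_\infty\lesssim\ell^{-n/m}\|f\|_m+\ell^\beta[f]_\beta\qquad(\ell>0,\ 0<\beta\le1). \tag{2.4}
$$

### The constraints

For bounded $F$, (1.2) is equivalent to

$$
\det F=1,\qquad\text{the rows of }F^{-1}\text{ are curl-free}. \tag{2.5}
$$

To see this, assume $\det F=1$. If $n=2$, the third condition in (1.2) is automatic, and the second is the curl condition. If $n=3$, the identity

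$$
F_{lk}F_{ij}-F_{lj}F_{ik}=\epsilon_{lim}\epsilon_{kjr}(F^{-1})_{rm}
$$

shows that the third condition is the curl condition. It implies the second, since each column of $F$ is the cross product of two rows of $F^{-1}$.

Smooth solutions preserve (2.5). First, $D_t\det F=0$. Second, write $F_0^{-1}=\nabla\xi_0$ and solve $\dot\xi=0$. Then $D_t(\nabla\xi\,F)=0$ by (2.3), so $F^{-1}=\nabla\xi$.

### Smooth solutions

We use the classical local existence theorem [LLZ1, LLZ2]. For an integer $l\ge2$ and data $(u_0,E_0)\in H^l$ satisfying the constraints, (2.1) has a unique $H^l$ solution for a time bounded below in terms of $l$ and the $H^l$ norm of the data.

The usual $H^l$ energy estimate, with Moser's product inequality, reads

$$
\frac d{dt}\|(u,E)\|_{H^l}^2+\|U\|_{H^l}^2\le C_l\big(1+\|E\|_\infty^2+\|U\|_\infty\big)\|(u,E)\|_{H^l}^2 .
$$

Thus data in $H^\infty=\bigcap_lH^l$ give a maximal solution $(u,E)\in C^\infty([0,T^*);H^\infty)$, and

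$$
T^*<\infty\ \Longrightarrow\ \int_0^{T^*}\big(\|E\|_\infty^2+\|U\|_\infty\big)\,dt=\infty. \tag{2.6}
$$

Test (2.1) with $u$ and $E$. The coupling terms add up to $\langle EF^\top-S,U\rangle=-\langle E^\top,U\rangle$, which vanishes because $\operatorname{div}E^\top=0$. Hence

$$
\|u(t)\|^2+\|E(t)\|^2+2\int_0^t\|U\|^2\,d\tau\le\delta^2. \tag{2.7}
$$

## 3. The Lipschitz bound

**Proposition 1.** *If $(u_0,E_0)\in H^\infty$ and $\delta$ is small enough, then $T^*=\infty$ and (1.5) holds.*

*Proof.* Fix $T<T^*$, and let $K=K(T)$ be the supremum over $[0,T]$ of the left side of (1.5). Assume $K\le k_0$, where $k_0$ is a small constant. The implied constants below do not depend on $T$ or $k_0$. We show that

$$
K\lesssim\Lambda:=\delta+\delta^{1-n/4}K^{n/4}+K^2. \tag{3.1}
$$

Let $G=F^{-1}-I$. By (Z1), the Neumann series and (2.7),

$$
|S|+|G|\lesssim|E|,\qquad\|S\|_Z+\|G\|_Z\lesssim K,\qquad\|S\|\lesssim\delta .
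$$

**Step 1: the elastic force determines $E$.** Consider the operators of order zero

$$
\mathcal Q=\nabla\Delta^{-1}\operatorname{div},\qquad \mathcal L=\nabla\Delta^{-1}\mathbb P\operatorname{div}.
$$

Since $\operatorname{div}E^\top=0$, we have $\mathcal L(E^\top)=0$. We also have $\operatorname{div}\operatorname{div}E=0$, so $\mathcal LE=\mathcal QE$. By (2.5), $\mathcal QG=G$. Using $E=-G-GE$, we obtain

$$
\mathcal LS=E+R,\qquad R=(1-\mathcal Q)(GE)+\mathcal L(EE^\top). \tag{3.2}
$$

By (Z1),

$$
\|R\|_Z\lesssim K^2,\qquad\|R\|_m\le C_mK\|E\|_m\quad(2\le m<\infty). \tag{3.3}
$$

**Step 2: a damped heat equation.** Let

$$
J=(1-\Delta)^{-1},\qquad z=J\mathbb P\operatorname{div}S,\qquad w=u-z .
$$

Then $\|z\|_Y\lesssim\|z\|_{H^1}\lesssim\|S\|\lesssim\delta$. The momentum equation becomes

$$
w_t+(1-\Delta)w=f:=u-\mathbb P(u\cdot\nabla u)-J\mathbb P\operatorname{div}S_t,
$$

where $S_t=2\mathbb D-\partial_k(u_kS)+US+SU^\top$ by (2.3). The operators $\mathbb P$, $J\partial_i$ and $J\partial_i\partial_j$ are bounded on $Y$. Therefore

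$$
\|f\|_Y\lesssim\|u\|_Y+(\|u\|_Y+\|S\|_Y)\|U\|_\infty\lesssim\Lambda\sigma^{-\gamma}.
$$

For the linear term we used (2.7) and Ladyzhenskaya's inequality $\|u\|_4\lesssim\|u\|^{1-n/4}\|U\|^{n/4}$.

Since $\gamma<1$,

$$
\int_0^te^{-(t-\tau)/2}\sigma(\tau)^{-\gamma}d\tau\lesssim1,\qquad
\int_0^te^{-(t-\tau)}\sigma(t-\tau)^{-\gamma}\sigma(\tau)^{-\gamma}d\tau\lesssim\sigma(t)^{-\gamma}. \tag{3.4}
$$

For the second bound, split the integral at $t/2$. Duhamel's formula and (Z4) now give

$$
\|w\|_Y+\sigma^\gamma\|\nabla w\|_Z\lesssim\Lambda .
$$

Next, $\nabla z=J\Delta\mathcal LS=(J-1)\mathcal LS$. By (3.2),

$$
U+E=\nabla w+J\mathcal LS-R .
$$

Here $\|J\mathcal LS\|_Z\lesssim\|J\mathcal LS\|_{H^2}\lesssim\|S\|\lesssim\delta$. We conclude that

$$
\|u\|_Y+\sigma^\gamma\|U+E\|_Z\lesssim\Lambda. \tag{3.5}
$$

**Step 3: a damped transport equation.** By (2.1), (3.5) and (Z1),

$$
\dot E+E=b:=(U+E)+UE,\qquad\|b\|_Z\lesssim\Lambda\sigma^{-\gamma}.
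$$

Fix $t\le T$. Let $X_\tau(x)$ be the position at time $\tau\le t$ of the particle that is at $x$ at time $t$. Then

$$
E(t)=e^{-t}E_0\circ X_0+\int_0^te^{-(t-\tau)}\,b(\tau)\circ X_\tau\,d\tau .
$$

The map $X_\tau$ preserves volume. For small $k_0$, its Lipschitz constant is at most

$$
\exp\int_\tau^t\|U\|_\infty\le e^{CK(1+t-\tau)}\le2e^{(t-\tau)/2}.
$$

Hence (Z2) and (3.4) give $\|E(t)\|_Z\lesssim\Lambda$. Together with (3.5), this proves (3.1).

By Young's inequality, (3.1) implies $K\le C_1(\delta+K^2)$ for some $C_1\ge1$. Take $k_0\le1/(2C_1)$ and $\delta<k_0/(2C_1)$. Then $K\le k_0$ implies $K\le2C_1\delta<k_0$. Since $K(T)$ is continuous and $K(0)=\delta$, (1.5) holds on $[0,T^*)$. Finally, (2.6) gives $T^*=\infty$. ∎

## 4. The remaining estimates for smooth solutions

Let $(u,E)$ be as in Proposition 1, with $\delta\le1$. Given $\vartheta_0\in H^\infty$, let $\vartheta\in C^\infty([0,\infty);H^\infty)$ solve the linear equation (2.2). From (1.5) we have $B\lesssim\delta^2$ and

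$$
\|U\|_\infty\lesssim\delta\sigma^{-1},\qquad|\dot S|\lesssim|U|,\qquad\|u\|_\infty\lesssim\delta\sigma^{-3/7}. \tag{4.1}
$$

The last bound is (2.4) with $m=4$, $\beta=1$ and $\ell=\sigma^{4/7}$.

We use one elementary observation repeatedly. Suppose that $\Phi\in C^1[0,\infty)$, that $\Phi,\Psi,\Xi\ge0$, and that $\Phi'+\Psi\le\Xi$. Multiplying by $\sigma^k$ with $k>0$ and integrating gives

$$
\sup_t\sigma^k\Phi+\int_0^\infty\sigma^k\Psi\,dt\le2k\int_0^1t^{k-1}\Phi\,dt+2\int_0^\infty\sigma^k\Xi\,dt. \tag{4.2}
$$

### 4.1. The bounds on $A_1$ and $A_3$

The projected momentum equation is

$$
a=\operatorname{div}V,\qquad V=U+S-\pi_1I,\qquad\pi_1=\Delta^{-1}\operatorname{div}\operatorname{div}S .
$$

By (Z1) and (4.1), $\|V\|_\infty\lesssim\sigma^{-1}$.

By (2.3), $\|a\|^2=\langle a,\dot u\rangle=-\langle V,\dot U+U^2\rangle$. Since $\operatorname{tr}\dot U=0$, this says

$$
\frac d{dt}\Big(\tfrac12\|U\|^2+\langle S,U\rangle\Big)+\|a\|^2=\langle\dot S,U\rangle-\langle V,U^2\rangle\lesssim\sigma^{-1}\|U\|^2. \tag{4.3}
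$$

Adding a constant $C\delta^2$ to the bracket makes it comparable to $\|U\|^2+\delta^2$.

Again by (2.3),

$$
\dot a=\Delta\dot u-\nabla\dot\pi_1+\operatorname{div}(\dot S-U^2-VU^\top).
$$

Testing with the divergence-free field $a$ gives

$$
\frac d{dt}\|a\|^2+\|\nabla a\|^2\lesssim\sigma^{-2}\|U\|^2. \tag{4.4}
$$

Let $0\le s<1$. Apply (4.2) to (4.3) with $k=1-s$, and then to (4.4) with $k=2-s$. This gives

$$
\mathcal N_{1-s}(U,a)+\mathcal N_{2-s}(a,\nabla a)\lesssim\delta^2+\int_0^\infty\sigma^{-s}\|U\|^2dt. \tag{4.5}
$$

Taking $s=0$, and using (2.7) and $\sigma^n\le\sigma^2$, we obtain $A_1\lesssim\delta^2$.

For $s>0$, write $u=e^{t\Delta}u_0+v$. By Plancherel's theorem,

$$
\int_0^\infty t^{-s}\|\nabla e^{t\Delta}u_0\|^2dt=C_s\|u_0\|_{\dot H^s}^2 .
$$

The remainder solves $v_t-\Delta v=\mathbb P\operatorname{div}(S-u\otimes u)$ with $v(0)=0$. By the energy estimate and (1.5),

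$$
\int_0^t\|\nabla v\|^2d\tau\le\int_0^t\|S-u\otimes u\|^2d\tau\lesssim\delta^2t .
$$

Summing over dyadic time intervals gives $\int_0^1t^{-s}\|\nabla v\|^2dt\le C_s\delta^2$. Thus (4.5) and (2.7) yield $A_3\le C_s(\delta^2+\|u_0\|_{H^s}^2)$.

### 4.2. The bound on $A_2$

Write $\dot u-\Delta u=\operatorname{div}\Sigma$ with $\Sigma=S-\pi I$. Then

$$
\big\||\Sigma||u|\big\|\lesssim\big(\|S\|_4+\|u\|_4\|u\|_\infty\big)\|u\|_4\lesssim\delta^2\sigma^{-3/7}, \tag{4.6}
$$

which is square integrable on $(0,1)$. Testing the equation with $|u|^2u$ gives

$$
\frac d{dt}\|u\|_4^4+\big\||u||U|\big\|^2\lesssim\big\||\Sigma||u|\big\|^2 .
$$

Hence $\int_0^1\||u||U|\|^2dt\lesssim\delta^4$. The integral over $(1,\infty)$ is $O(\delta^4)$ by (4.1) and (2.7). With (1.5), this gives $A_2\lesssim\delta^4$.

### 4.3. The bound on $A_4$

For $t\le1$ we use $h=\vartheta+\frac12|u|^2$. In its equation the viscous heating cancels:

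$$
\dot h-\kappa\Delta h=\operatorname{div}\Big((2\mathbb D+\Sigma)u-\tfrac\kappa2\nabla|u|^2\Big)-S:U .
$$

By (4.6), the bound on $A_2$ and (2.7), both the flux and $S:U$ are $O(\delta^2)$ in $L^2(\mathbb R^n\times(0,1))$. Testing with $h$ gives

$$
\sup_{t\le1}\|h\|^2+\int_0^1\|\nabla h\|^2dt\lesssim\delta_1^2 .
$$

By the bound on $A_2$, the same estimate holds for $\vartheta$.

For $t\ge1$ we have $\|g\|_1\lesssim\|U\|^2$ and $\|g\|\lesssim\|U\|$. Therefore

$$
|\langle g,\vartheta\rangle|\le\|g\|_1\|\rho_1*\vartheta\|_\infty+\|g\|\,\|\vartheta-\rho_1*\vartheta\|\lesssim\|U\|^2\|\vartheta\|+\|U\|\,\|\nabla\vartheta\| .
$$

Testing (2.2) with $\vartheta$ gives

$$
\frac d{dt}\|\vartheta\|^2+\kappa\|\nabla\vartheta\|^2\lesssim\|U\|^2(1+\|\vartheta\|^2).
$$

By Gronwall's lemma and (2.7), $\mathcal N_0(\vartheta,\nabla\vartheta)\lesssim\delta_1^2$.

Next, test (2.2) with $\dot\vartheta$. By (2.3) and (4.1), for all $t>0$,

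$$
\kappa\frac d{dt}\|\nabla\vartheta\|^2+\|\dot\vartheta\|^2\lesssim\sigma^{-1}\|\nabla\vartheta\|^2+\sigma^{-2}\|U\|^2 .
$$

So (4.2) with $k=2$ gives $\mathcal N_2(\nabla\vartheta,\dot\vartheta)\lesssim\delta_1^2$.

Finally, apply $D_t$ to (2.2):

$$
D_t\dot\vartheta-\kappa\Delta\dot\vartheta=4\,\mathbb D:\dot U-2\kappa\operatorname{div}(\nabla\vartheta\,\mathbb D).
$$

Since $\operatorname{div}\dot u=\operatorname{tr}(U^2)$, we have $\dot U=\nabla a+\nabla^2\Delta^{-1}\operatorname{tr}(U^2)-U^2$. Hence $\|\dot U\|\lesssim\|\nabla a\|+\sigma^{-1}\|U\|$. Testing with $\dot\vartheta$ gives

$$
\frac d{dt}\|\dot\vartheta\|^2+\kappa\|\nabla\dot\vartheta\|^2\lesssim\|\nabla a\|^2+\sigma^{-2}\big(\|U\|^2+\|\nabla\vartheta\|^2+\|\dot\vartheta\|^2\big).
$$

Apply (4.2) with $k=4$. Every resulting integral has already been bounded, so $A_4\lesssim\delta_1^2$.

### 4.4. Hölder bounds

Let $t\ge\tau$, and let constants depend on $\tau$ and $\beta$. By (4.1), $\|u\|_{W^{1,\infty}}\lesssim\delta$. From $\kappa\Delta\vartheta=\dot\vartheta-g$ we get $\|\vartheta\|_{H^2}\lesssim\delta_1$. By Sobolev embedding, both functions are $O(\delta_1)$ in $C^\beta(\mathbb R^n)$.

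The time derivatives $u_t=a-\mathbb P(u\cdot\nabla u)$ and $\vartheta_t=\dot\vartheta-u\cdot\nabla\vartheta$ are $O(\delta_1)$ in $L^2$. For $f\in\{u,\vartheta\}$ and $t,t'\ge\tau$, (2.4) gives

$$
\|f(t)-f(t')\|_\infty\lesssim\delta_1\big(\ell^{-n/2}|t-t'|+\ell^\beta\big).
$$

If $|t-t'|\le1$, take $\ell=|t-t'|^{1/(n+2\beta)}$. Otherwise use the $L^\infty$ bound. This proves $|u|_{\tau,\beta}+|\vartheta|_{\tau,\beta}\lesssim\delta_1$.

### 4.5. Space-time integrability

Let $m=2+4/n$. We claim that

$$
\int_1^\infty\|(u,\vartheta,E)\|_m^m\,dt\lesssim\delta_1^m. \tag{4.7}
$$

The Gagliardo–Nirenberg inequality $\|f\|_m^m\lesssim\|f\|^{4/n}\|\nabla f\|^2$ gives this bound for $u$ and $\vartheta$. It also gives it for $W=U+\mathcal LS=\nabla\Delta^{-1}a$, because $\|W\|\lesssim\delta$ for $t\ge1$ and $\|\nabla W\|=\|a\|$. The bound holds for $U$ by (2.7) and (4.1).

By (3.2), $E=W-U-R$. By (3.3), $\|R\|_m\le\frac12\|E\|_m$ when $\delta$ is small. This proves (4.7).

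## 5. Rough data

Mollifying $F_0$ destroys the constraints. We therefore mollify in a chart in which they are linear. The chart is in the spirit of Ebin and Marsden's treatment of volume-preserving maps [EM].

**Lemma 2.** *Suppose that $F_0$ satisfies (2.5) and $\|F_0-I\|_Z$ is small. Then there are $F_0^\eta\in I+H^\infty$ satisfying (2.5) with $\|F_0^\eta-F_0\|_Z\to0$ as $\eta\to0$.*

*Proof.* Let $Z_c$ be the Banach space of matrix fields in $Z$ with curl-free rows. Define

$$
\Gamma(G)=G+\nabla^2\Delta^{-1}\big(\det(I+G)-1-\operatorname{tr}G\big).
$$

By (Z1), $\Gamma$ is a continuous polynomial map from $Z_c$ to $Z_c$, with $\Gamma(0)=0$ and $\Gamma'(0)=\mathrm{Id}$. So it has a $C^\infty$ inverse near $0$. Moreover,

$$
\operatorname{tr}\Gamma(G)=\det(I+G)-1 .
$$

The field $G_0=F_0^{-1}-I$ is small in $Z_c$, and $\Gamma(G_0)$ is trace-free. Put

$$
G^\eta=\Gamma^{-1}\big(\rho_\eta*\Gamma(G_0)\big).
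$$

Then $\det(I+G^\eta)=1$, and $G^\eta\to G_0$ in $Z_c$ by (Z3).

Translations are isometries of $Z_c$ and commute with $\Gamma$, so they commute with its local inverse. The translates of $\rho_\eta*\Gamma(G_0)$ depend smoothly on the translation vector. Hence $y\mapsto G^\eta(\cdot+y)$ is a $C^\infty$ map into $Z\subset L^2$, which implies $G^\eta\in H^\infty$.

Take $F_0^\eta=(I+G^\eta)^{-1}$. This is the adjugate of $I+G^\eta$, a polynomial in $G^\eta$, so it has the required properties. ∎

### Proof of Theorem B

**Existence.** Take the data $(\rho_\eta*u_0,\,F_0^\eta,\,\rho_\eta*\vartheta_0)$. Their values of $\delta$ and $\delta_1$ converge to those of the given data, and mollification does not increase $\|u_0\|_{H^s}$. If $\delta_0$ and $\eta$ are small, Sections 3 and 4 give global smooth solutions $(u^\eta,F^\eta,\vartheta^\eta)$ with uniform bounds. Along a subsequence $\eta\to0$, the following hold.

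1. By Section 4.4 and the Arzelà–Ascoli theorem, $(u^\eta,\vartheta^\eta)\to(u,\vartheta)$ locally uniformly in $\mathbb R^n\times(0,\infty)$. Since $u^\eta$ is bounded in $L^\infty_tL^4$, it also converges in $L^3_{\rm loc}(\mathbb R^n\times[0,\infty))$.

2. The fields $E^\eta$ are bounded in $L^\infty_tZ$, and $\partial_tE^\eta$ is bounded in $L^\infty_tH^{-1}$ by (1.3). By (Z3) and the Aubin–Lions lemma, $F^\eta\to F$ in $C([0,T];L^2_{\rm loc})$ for every $T$. Being uniformly bounded, $F^\eta$ converges in $L^m_{\rm loc}(\mathbb R^n\times[0,\infty))$ for every $m<\infty$.

3. The functions $\nabla u^\eta$, $\vartheta^\eta$, $\nabla\vartheta^\eta$ and $\pi^\eta$ converge weakly in $L^2(\mathbb R^n\times(0,T))$ for every $T$. For the pressure we use $\|\pi^\eta\|\lesssim\|S^\eta\|+\|u^\eta\|_4^2$.

The nonlinear terms in the weak formulation are of two kinds. Those of the form $uu$, $uuu$, $FF$, $uF$ or $uFF$ converge in $L^1_{\rm loc}$ by 1 and 2. Those of the form $u\vartheta$, $u\nabla u$ or $u\pi$ are products of a strongly and a weakly convergent factor in $L^2_{\rm loc}$. So the limit is a weak solution with the given data.

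**Bounds.** Fix $t>0$. Then $u^\eta(t)$, $\vartheta^\eta(t)$ and $E^\eta(t)$ converge in $L^2_{\rm loc}$. So does $\nabla u^\eta(t)$, by (1.5) and (Z3). Hence

$$
a^\eta=\Delta u^\eta+\mathbb P\operatorname{div}S^\eta\qquad\text{and}\qquad\dot\vartheta^\eta=\kappa\Delta\vartheta^\eta+2|\mathbb D^\eta|^2
$$

converge at time $t$ in distributions, and therefore weakly in $L^2$. Their limits represent $\mathbb P\dot u$ and $\dot\vartheta$. This follows by passing to the limit in

$$
a^\eta=u^\eta_t+\mathbb P\operatorname{div}(u^\eta\otimes u^\eta),\qquad \dot\vartheta^\eta=\vartheta^\eta_t+\operatorname{div}(\vartheta^\eta u^\eta).
$$

Lower semicontinuity of the norms and Fatou's lemma now give (4.7) and all the bounds in Theorem B for the limit. In particular, $u(t),\vartheta(t)\in H^1$ for every $t>0$.

**Decay.** A uniformly continuous function in $L^m(\mathbb R^n\times[1,\infty))$ with $m<\infty$ tends to zero uniformly in $x$ as $t\to\infty$. By (4.7) and the Hölder bounds, this applies to $u$ and $\vartheta$. It also applies to $\rho_\eta*E$ for each fixed $\eta$. Indeed, $u$ and $F$ are bounded for $t\ge1$, so (1.3) shows that $\rho_\eta*E$ is Lipschitz in $(x,t)$ there.

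Interpolating with the $L^2$ bounds, we see that $u$, $\vartheta$ and $\rho_\eta*E$ tend to zero in $L^{p_1}$ for $2<p_1\le\infty$. By (Z3),

$$
\limsup_{t\to\infty}\|E(t)\|_p\lesssim\delta\,\eta^{n/p}\qquad\text{for every }\eta>0 .
$$

Thus $\|E(t)\|_p\to0$. Since $E$ is bounded in $L^2\cap L^\infty$, it tends to zero in $L^{p_2}$ for all $2<p_2<\infty$. This proves (1.4) and completes the proof of Theorems B and A. ∎
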